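\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{\bf An integrable equation with $\mathbb D_2$ symmetry at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove that the Gerdjikov-Mikhailov-Valchev (GMV) equation, with any number of components and any Hermitian anisotropy, is globally well-posed in the scaling-critical space $H^{1/2}$. This holds on the circle, and on the line with arbitrary limits at $\pm\infty$. No smallness or spectral assumption is made, and uniqueness is unconditional. On the circle the exponent $1/2$ cannot be lowered.

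\section{Introduction}\label{S:intro}
A Lax pair can be turned into an existence theorem in two ways: (1) construct the scattering transform and invert it \cite{BC84}; (2) take from the spectral problem only the quantities needed to control solutions \cite{KT18}, \cite{KVZ18}, \cite{KV19}. The first way gives formulas, but usually asks for rapid decay and a generic spectrum. The second reaches much rougher data.

The theory of reduction groups \cite{M81} supplies many Lax pairs to which either method might be applied. A basic example leads to the GMV equation
\begin{equation}\label{E:GMV}
\begin{split}
&iu_t=(u_x-u(u^*u_x))_x+2(u^*Ru)u+\mathbf Au,\\
&u^*u=1,\quad u\in\mathbb C^{N-1},\quad N\ge3,\quad[\mathbf A,R]=0.
\end{split}
\end{equation}
Gerdjikov, Mikhailov and Valchev \cite{GMV10} introduced it with $R=2\epsilon J$, $J^2=1$, in which case the Lax pair has $\mathbb D_2$ symmetry. As they note, a similar system with an unrestricted matrix appears in \cite{GS00}. Here $R$ and $\mathbf A$ are any commuting Hermitian matrices.

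Solitons and spectral theory for the isotropic equation and its variants are studied in \cite{GGMV12}, \cite{YV17}. The strongest result on the Cauchy problem for (\ref{E:GMV}) that we know of is due to Wu \cite{W12}. By inverse scattering, Wu constructs global solutions when $N=3$, $R=2\epsilon\diag(-1,1)$, one entry of $\mathbf A$ is prescribed, and the datum is a generic Schwartz perturbation of $(1,0)^T$ or $(0,1)^T$. That method does not reach $N>3$.

More is known for related equations with values in spheres. Song and Yu \cite{SY10} prove global well-posedness of a third order Landau-Lifshitz system for periodic $H^3$ data. Jerrard and Smets \cite{JS12} prove weak-strong stability and instability results for periodic Schr\"odinger maps. G\'erard and Lenzmann \cite{GL26} solve the half-wave maps equation in $H^{1/2}$ by an explicit formula. A particular difficulty of (\ref{E:GMV}) is that it is quasilinear and has no dispersion in the direction $iu$.

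The aim of this paper is to prove that (\ref{E:GMV}) is \textbf{\emph{globally well-posed in $H^{1/2}$}} (Theorem \ref{T:cauchy}). The seminorm $\dot H^{1/2}$ is the one preserved by the scaling $u(\mu x,\mu^2t)$ of the isotropic equation. The main features are:
\begin{itemize}
\item All $N$, $R$, $\mathbf A$ and all data are allowed, on the circle and on the line. The limits at $\pm\infty$ may differ, and need not be eigenvectors of $R$.
\item Uniqueness holds among all distributional solutions in $L^\infty_tH^{1/2}_x$.
\item Well-posedness also holds in $H^s$ for $1/2<s<1$ and for every positive integer $s$. Schwartz decay persists.
\item On the circle the flow is discontinuous in $H^s$ for every $s<1/2$.
\end{itemize}

Several ideas come from earlier work. Bounding solutions by a conserved quantity with a large parameter follows \cite{KT18}, \cite{KVZ18}. Our Riccati equation on the sphere is a complex, anisotropic version of the bicycle equation \cite{BLPT20}. The uniqueness proof is modelled on Bennewitz's Phragm\'en-Lindel\"of proof of the Borg-Marchenko theorem \cite{B01}; for uniqueness through the evolution of Weyl functions see \cite{S15}, \cite{LY19}. Fourth order regularization is used for Schr\"odinger flows in \cite{KLPST10}, and instabilities built from a slow and a fast mode appear in \cite{CCT03}.

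Section \ref{S:GMV} defines weak solutions and their Lax pair. Section \ref{S:direct} constructs the eigenfunction and derives a priori bounds. Uniqueness is proved in Section \ref{S:unique}, and the Cauchy problem is solved in Section \ref{S:cauchy}.

Two remarks close this introduction. First, \cite{W12} describes a family of different solutions with the same datum. The members of that family coincide (Remark \ref{R:family}). Second, we do not prove ill-posedness below $H^{1/2}$ on the line, and we do not treat non-integer $s>1$ or the higher flows of the hierarchy.

\section{The GMV equation}\label{S:GMV}
Write $\rho=\rho(u)=u^*Ru$ and $w=(1-uu^*)u_x$. The substitution $u\mapsto e^{it\mathbf A}u$ removes $\mathbf A$, so we study
\begin{equation}\label{E:main}
u_t=X(u):=-iw_x-2i\rho u,\qquad|u|=1.
\end{equation}
Replacing $(u(x,t),R)$ by $(\bar u(x,-t),\bar R)$ reverses time. It therefore suffices to work on $[0,T]$.

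Let $\Omega$ be $\mathbb R$ or $\mathbb T=\mathbb R/2\pi\mathbb Z$. Functions on $\mathbb T$ are also regarded as periodic functions on $\mathbb R$. Fix a smooth unit vector field $\varphi_0$, the background. It is constant if $\Omega=\mathbb T$, and equals given unit vectors $u_\pm$ for $\pm x\ge1$ if $\Omega=\mathbb R$. Set
\[
\mathcal H^s=\{u\in\varphi_0+H^s(\Omega):|u|=1\},\qquad
\varphi=e^{-2it\rho(\varphi_0)}\varphi_0,\qquad p=u-\varphi.
\]
Constants may depend on $N,R,T,\varphi_0$. For matrices, $|\cdot|$ is the Hilbert-Schmidt norm. With $\Delta_hf=f(\cdot+h)-f$, put
\[
\omega_f(r)=\sup_{|h|\le r}\|\Delta_hf\|_2,\qquad
[f]^2=\int_{|h|\le1}\|\Delta_hf\|_2^2\,\frac{dh}{h^2}.
\]
We use the standard facts $\|f\|_{H^{1/2}}\simeq\|f\|_2+[f]$, $\|f_x\|_{H^{-1/2}}\le C[f]$, $[fg]\le\|f\|_\infty[g]+\|g\|_\infty[f]$, and, for $0<s<1$,
\begin{equation}\label{E:besov}
\|f\|_{H^s}^2\simeq\|f\|_2^2+\int_0^1\frac{\omega_f(r)^2}{r^{1+2s}}\,dr,\qquad
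\frac{\omega_f(r)^2}r\le2\int_r^{2r}\frac{\omega_f(\tau)^2}{\tau^2}\,d\tau.
\end{equation}
A bounded subset of $H^s$ is precompact exactly when it is tight in $L^2$ and the first integral in (\ref{E:besov}) converges uniformly at $r=0$.

For $u\in\mathcal H^{1/2}$ and $g\in H^{1/2}\cap L^\infty$, define $w$ by duality:
\begin{equation}\label{E:w}
\int g^*w:=\int\big((1-uu^*)g\big)^*u_x.
\end{equation}
The product estimate gives
\begin{equation}\label{E:wbound}
\|w\|_{H^{-1}}\le C(1+\|p\|_{H^{1/2}}^2).
\end{equation}
Products of $w$ with $u$, or with Lipschitz functions, are defined by moving the factor onto $g$.

\begin{definition}
A weak solution on $[0,T]$ is a distributional solution of (\ref{E:main}) with $p\in L^\infty(0,T;H^{1/2}(\Omega))$.
\end{definition}
By (\ref{E:wbound}), $p$ is then Lipschitz in $t$ with values in $H^{-2}$. So it is continuous in $L^2$ and weakly continuous in $H^{1/2}$, and $u(t)$ is defined for every $t$.

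For $z\in\mathbb C$ let $Z=z+R$ and
\begin{equation}\label{E:UV}
U=\begin{pmatrix}0&u^*\\-Zu&0\end{pmatrix},\qquad
V=i\begin{pmatrix}\rho-z&w^*\\Zw&-Zuu^*\end{pmatrix}.
\end{equation}
When $R=2\epsilon J$, this is the pair of \cite{GMV10}, \cite{W12}, conjugated by $\diag(1,i(\lambda+\epsilon\lambda^{-1}J))$ and written in the $\mathbb D_2$-invariant variable $z=\lambda^2+\epsilon^2\lambda^{-2}$.

\begin{lemma}\label{L:lax}
Every weak solution satisfies $U_t-V_x+[U,V]=0$.
\end{lemma}
\begin{proof}
The Leibniz rule holds in $H^{1/2}\cap L^\infty$, by mollification. With $|u|=1$ it gives $u^*w=0$, $(uu^*)_x=wu^*+uw^*$ and $\rho_x=u^*Rw+w^*Ru$. Hence
\[
[U,V]=i\begin{pmatrix}\rho_x&-2\rho u^*\\-2\rho Zu&-Z(uu^*)_x\end{pmatrix}.
\]
The diagonal blocks of $U_t-V_x+[U,V]$ cancel. The other two are $(u_t-X(u))^*$ and $-Z(u_t-X(u))$.
\end{proof}

\section{The direct problem}\label{S:direct}
\subsection{The eigenfunction}
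\begin{theorem}\label{T:psi}
Let $u$ be a weak solution. There is an invertible matrix $\Psi(x,t,z)$, continuous on $\mathbb R\times[0,T]$ and entire in $z$, such that
\begin{equation}\label{E:lax}
\Psi_x=U\Psi,\qquad\Psi_t=V\Psi,\qquad\Psi(0,0,z)=1.
\end{equation}
Every continuous vector solution of the two equations is $\Psi$ times a constant vector. For real $z$ with $|z|>\|R\|$,
\begin{equation}\label{E:Q}
\Psi^*Q\Psi=Q,\qquad Q=\diag(1,Z^{-1}).
\end{equation}
\end{theorem}
\begin{proof}
Restrict $z$ to a disc. Choose a smooth $\theta\ge0$ with $\int\theta=1$, supported in a short interval whose length depends only on $\|U\|_\infty$. Then for each $t$ the problem $Y_x=UY$, $\int\theta Y\,dx=1$ has a unique solution, and it is invertible. This $Y$ is continuous, locally Lipschitz in $x$, and holomorphic in $z$. We claim that
\begin{equation}\label{E:Y}
Y_t=VY-Yc,\qquad c(t)=\int\theta VY\,dx\in L^\infty(0,T).
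\end{equation}

Write $g^\delta\rightharpoonup g$ if the $g^\delta$ are supported in a fixed compact subset of $\mathbb R\times(0,T)$, are bounded in $L^\infty\cap L^\infty_tH^{1/2}_x$, and converge to $g$ in $L^1$. This convergence is preserved by products, by multiplication by $u$, and by mollification at scale $\delta$. It implies weak convergence in $L^2_tH^{1/2}_x$, and so, by (\ref{E:w}), $\iint g^\delta V\to\iint gV$.

Let $U^\delta,V^\delta$ be mollifications in $(x,t)$. By Lemma \ref{L:lax} their curvature is $F^\delta=[U^\delta,V^\delta]-[U,V]^\delta$. Moving the mollifiers from $V$ and $[U,V]$ onto the test function shows that $\iint g^\delta F^\delta\to0$ whenever $g^\delta\rightharpoonup g$.

Build $Y^\delta$ from $U^\delta$ as above. Then $(Y^\delta)^{\pm1}\to Y^{\pm1}$ locally uniformly, with uniform local Lipschitz bounds in $x$. The matrix $E^\delta=Y^\delta_t-V^\delta Y^\delta$ satisfies
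\[
\partial_x\big((Y^\delta)^{-1}E^\delta\big)=(Y^\delta)^{-1}F^\delta Y^\delta,\qquad
\int\theta E^\delta dx=-\int\theta V^\delta Y^\delta dx.
\]
For a scalar test function $\zeta(x,t)$ put $P^\delta=\int\zeta Y^\delta dx$ and $\Xi^\delta=\int_{-\infty}^x(\zeta-\theta P^\delta)Y^\delta dx'$. The function $\Xi^\delta$ has compact support, so
\[
\iint(\zeta-\theta P^\delta)E^\delta=-\iint\Xi^\delta(Y^\delta)^{-1}F^\delta Y^\delta\to0.
\]
In the limit, $\iint\zeta(Y_t-VY)=-\iint\zeta Yc$. This is (\ref{E:Y}).

Now set $\Psi=Y\Gamma(t)$, where $\Gamma'=c\Gamma$ and $\Gamma(0)=Y(0,0)^{-1}$. Any vector solution $\xi$ equals $Y\gamma(t)$ with $\gamma=\int\theta\xi\,dx$, and $\gamma'=c\gamma$. This proves uniqueness. In particular $\Psi$ does not depend on the disc, so it is entire.

Since $\Psi\in L^\infty_tH^1_{loc}$ and $\Psi_t\in L^\infty_tH^{-1}_{loc}$, mollification in $t$ justifies the product and chain rules for smooth functions of $\Psi$. We use them freely below. For real $z$ both $QU$ and $QV$ are skew-Hermitian, which gives (\ref{E:Q}).
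\end{proof}

\subsection{A priori bounds}
On $\mathbb R$ let $\theta_L(x)=\theta_1(x/L)$, $L\ge1$, where $0\le\theta_1\le1$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. On $\mathbb T$ let $\theta_L=1$. For a weak solution put
\[
\mathcal M(t)=\|p(0)\|_2^2+\int_0^t(1+\|p(\tau)\|_{H^{1/2}}^2)\,d\tau.
\]

\begin{lemma}\label{L:m}
Let $f$ be smooth and real on the closed unit ball of $\mathbb C^{N-1}$, with $f(e^{i\alpha}u)=f(u)$ for $\alpha\in\mathbb R$. For every weak solution the limit
\[
m_f(t)=\lim_{L\to\infty}\int\theta_L\big(f(u(t))-f(u(0))\big)dx
\]
exists, and
\begin{gather}
\|p(t)\|_2^2\le C\mathcal M(t),\qquad|m_f(t)|\le C\|f\|_{C^3}\mathcal M(t),\label{E:m}\\
\int(1-\theta_L)|p(t)|^2\le C\int(1-\theta_L)|p(0)|^2+CL^{-1/2}\|w\|_{L^\infty_tH^{-1}}.\label{E:tight}
\end{gather}
If solutions $p$ converge in $C([0,T];H^{1/2})$, the functions $m_f$ converge uniformly.
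\end{lemma}
\begin{proof}
Define $c$ by $df(\varphi)\xi=\re c^*\xi$. Phase invariance shows that $c^*\varphi$ is real and that $c_t=-2i\rho(\varphi)c$. So (\ref{E:main}) gives
\begin{equation}\label{E:c}
\partial_t\re c^*p=\im c^*w_x+2(\rho(u)-\rho(\varphi))\im c^*p.
\end{equation}
Test this with $\theta_L$ and use $\|\theta_L'c\|_{H^1}\le CL^{-1/2}$. We obtain
\begin{align*}
m_f(t)={}&\Big[\int\big(f(u)-f(\varphi)-\re c^*p\big)dx\Big]_0^t\\
&+\int_0^t\!\!\int\big(-\im c_x^*w+2(\rho(u)-\rho(\varphi))\im c^*p\big)dx\,d\tau.
\end{align*}
Here $c_x$ has compact support, and the terms without $w$ are $O(|p|^2)$. For $f=|u|^2$ we have $m_f=0$, $c=2\varphi$ and $\re c^*p=-|p|^2$. With (\ref{E:wbound}) this gives the first bound in (\ref{E:m}). The second bound and the convergence statement then follow from the formula. For (\ref{E:tight}), test (\ref{E:c}) for $c=2\varphi$ with $\theta_{L'}-\theta_L$, let $L'\to\infty$, and apply Gronwall's inequality.
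\end{proof}

For real $\kappa$ with $\kappa^2\ge1+4\|R\|$ put
\[
\Lambda=(\kappa^2-R)^{1/2},\qquad b=\Lambda u,\qquad\hat b=b/|b|,
\]
where $\kappa>0$. Then $|b|=(\kappa^2-\rho)^{1/2}\simeq\kappa$, and $u\mapsto\hat b$ is bi-Lipschitz on the sphere, uniformly in $\kappa$. Consider the Riccati equation
\begin{equation}\label{E:ric}
v_x=b-v\,b^*v,\qquad|v|=1.
\end{equation}
The constraint is preserved by the differential equation.

\begin{lemma}\label{L:ric}
There are $C,\delta_0>0$, independent of $\kappa$ and $u\in\mathcal H^{1/2}$, with the following properties.
\begin{itemize}
\item[(a)] Every solution of (\ref{E:ric}) on $\Omega$ satisfies $\omega_u(1/\kappa)\le C\|v-\hat b\|_2$.
\item[(b)] If $\kappa\,\omega_u(1/\kappa)^2\le\delta_0$, some solution on $\Omega$ satisfies $\|v-\hat b\|_2\le C\omega_u(1/\kappa)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $d=|v-\hat b|$ and $\omega=\omega_{\hat b}(1/\kappa)\simeq\omega_u(1/\kappa)$. By (\ref{E:ric}), $|v_x|\le2|b|d$. So $\omega\le2\|d\|_2+\kappa^{-1}\|v_x\|_2\le C\|d\|_2$, which is (a).

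For (b), let $\beta(x)=\kappa\int_x^{x+1/\kappa}\hat b$ and $g=|\hat b-\beta|+\kappa^{-1}|\beta_x|$. Then $\|g\|_2\le2\omega$. Also $0\le1-|\beta|^2\le\kappa\omega^2$, because $1-|\beta|^2$ is the variance of $\hat b$ on $[x,x+1/\kappa]$. Put $q=|v-\beta|^2$. Since
\[
\re(v-\hat b)^*v_x=-|b|\big(1-\re[(\hat b^*v)^2]\big)\le-|b|(d^2-d^4/4),
\]
we have $q_x\le-2|b|(d^2-d^4/4)+C\kappa g(d+g)$.

Suppose $q\le1/4$. Then either $d\le1$ or $d\le2g$, and in both cases $d^2-d^4/4\ge\frac34d^2-3g^2$. Using also $q\le2d^2+2g^2$, we find an absolute $c_0>0$ with
\begin{equation}\label{E:q}
q_x+c_0\kappa(q+d^2)\le C\kappa g^2\qquad\text{as long as }q\le1/4.
\end{equation}

On $\mathbb R$, start from $v(x_0)=\beta(x_0)/|\beta(x_0)|$. If $\delta_0$ is small, (\ref{E:q}) keeps $q\le C\kappa\omega^2<1/4$ for $x\ge x_0$, and gives $\int_{x_0}^\infty d^2\le C\omega^2$. Let $x_0\to-\infty$ and use the Arzel\`a-Ascoli theorem.

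On $\mathbb T$, (\ref{E:q}) shows for small $\delta_0$ that the period map sends the spherical cap $\{|v|=1,\ |v-\beta(0)|^2\le1/8\}$ into itself, with $q<1/4$ along the way. Brouwer's theorem gives a periodic solution. Integrate (\ref{E:q}) over a period.
\end{proof}

\begin{theorem}\label{T:apriori}
Let $\mathcal K\subset\mathcal H^s$ be compact, $1/2\le s<1$. There are $C,r_0>0$ such that every weak solution on $[0,T]$ with $u(0)\in\mathcal K$ satisfies
\begin{equation}\label{E:equi}
\|p(t)\|_{H^{1/2}}\le C,\qquad\omega_{u(t)}(r)\le C\big(\omega_{u(0)}(r)+r\big),\quad0<r\le r_0.
\end{equation}
The corresponding functions $p$ form a precompact subset of $C([0,T];H^s)$.
\end{theorem}
\begin{proof}
By (\ref{E:besov}), the hypothesis of Lemma \ref{L:ric}(b) holds on $\mathcal K$ for all $\kappa\ge1/r_0$, if $r_0$ is small. Fix such a $\kappa$, and let $v_0$ be the solution it provides for $u(0)$. Put
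\[
\xi=\binom\phi\chi=\Psi(x,t,-\kappa^2)\binom1{\Lambda v_0(0)}.
\]
By (\ref{E:Q}), $|\phi|=|\Lambda^{-1}\chi|$, so $\phi$ never vanishes. The unit vector $v=\Lambda^{-1}\chi/\phi$ solves (\ref{E:ric}) for each $t$, and equals $v_0$ at $t=0$. On $\mathbb T$, the uniqueness in Theorem \ref{T:psi} makes $\xi(x+2\pi,t)$ a constant multiple of $\xi(x,t)$, so $v$ is periodic.

From (\ref{E:lax}),
\[
\partial_x\log|\phi|=\re b^*v=|b|-\tfrac12|b||v-\hat b|^2,\qquad
\partial_t\log|\phi|=-\im w^*\Lambda v.
\]
With $f_\kappa(u)=2\kappa^2-2\kappa(\kappa^2-\rho(u))^{1/2}$, this gives the conservation law
\[
\partial_t\big(\kappa|b||v-\hat b|^2+f_\kappa(u)\big)=2\kappa\,\partial_x\im w^*\Lambda v.
\]
Test it with $\theta_L$. Since $v$ is Lipschitz in $x$, the right side contributes $O_\kappa(L^{-1/2})$. Hence
\[
\kappa\int|b||v-\hat b|^2(t)\le\kappa\int|b||v-\hat b|^2(0)-m_{f_\kappa}(t).
\]
The norms $\|f_\kappa\|_{C^3}$ are bounded uniformly in $\kappa$. So Lemmas \ref{L:m} and \ref{L:ric} give, with $r=1/\kappa$,
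\[
\omega_{u(t)}(r)^2\le C\omega_{u(0)}(r)^2+Cr^2\mathcal M(t),\qquad r\le r_0.
\]
By (\ref{E:besov}) and (\ref{E:m}), $\|p(t)\|^2_{H^{1/2}}\le C(1+\mathcal M(t))$. Gronwall's inequality now proves (\ref{E:equi}).

By (\ref{E:equi}) and (\ref{E:tight}), all values $p(t)$ lie in one compact subset of $H^s$. The functions $p$ are uniformly Lipschitz into $H^{-2}$. So the Arzel\`a-Ascoli theorem applies.
\end{proof}

\section{The uniqueness problem}\label{S:unique}
Let $u$, $\tilde u$ be weak solutions on $[0,T]$ with $u(0)=\tilde u(0)$. Tildes mark objects built from $\tilde u$. The matrix $\mathcal G=\tilde\Psi\Psi^{-1}$ is entire in $z$ and equals $1$ at $t=0$. We shall show that it does not depend on $z$. Constants may now depend on the two solutions, but not on $z$, $x$ or $t$.

For $z=-\kappa^2$, with $\kappa$ complex and $|\kappa|\ge1$, put
\begin{gather*}
D=\diag(1,\kappa,\dots,\kappa),\qquad G=D^{-1}\mathcal GD,\qquad\hat G=G/|G|,\\
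S=\begin{pmatrix}0&u^*\\u&0\end{pmatrix},\qquad W=\begin{pmatrix}0&w^*\\-w&0\end{pmatrix}.
\end{gather*}
Then $D^{-1}UD=\kappa S+O(|\kappa|^{-1})$ and
\begin{equation}\label{E:DVD}
D^{-1}VD=i\kappa^2S^2+i\kappa W+i\begin{pmatrix}\rho&0\\\kappa^{-1}Rw&-Ruu^*\end{pmatrix}.
\end{equation}
On matrices, with $\langle M,M'\rangle=\tr M^*M'$, define
\[
\mathcal SM=\tilde SM-MS,\qquad\mathcal TM=\tilde S^2M-MS^2.
\]
These operators are self-adjoint and have a common eigenbasis. Their eigenvalues are $\tilde\mu-\mu$ and $\tilde\mu^2-\mu^2$, with $\mu,\tilde\mu\in\{0,\pm1\}$. Hence
\begin{equation}\label{E:ST}
|\langle M,\mathcal SM\rangle|\le|\mathcal SM|^2\le|\mathcal S^2M|^2,\qquad
|\langle M,\mathcal TM\rangle|\le|\mathcal TM|^2\le|\mathcal SM|^2.
\end{equation}
The $x$-equation reads
\begin{equation}\label{E:Gx}
G_x=\kappa\mathcal SG+O(|\kappa|^{-1}|G|),\qquad\text{so}\qquad
|\hat G_x|\le C(|\kappa||\mathcal S\hat G|+|\kappa|^{-1}).
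\end{equation}

Fix a smooth $\vartheta\ge0$ supported in $(-\frac12,\frac12)$ with $\int\vartheta=1$. Let $\vartheta_y=\vartheta(\cdot-y)$ and $\ell(y,t)=\int\vartheta_y\log|G|\,dx$. The $t$-equation gives
\begin{equation}\label{E:ell}
\ell_t=\re\int\vartheta_y\Big(i\kappa^2\langle\hat G,\mathcal T\hat G\rangle+i\kappa\tr\big(\tilde W\hat G\hat G^*-W\hat G^*\hat G\big)\Big)dx+O(1).
\end{equation}
The last matrix in (\ref{E:DVD}) contributes $O(1)$ because $w,\tilde w$ are bounded in $H^{-1}$ and $|\hat G_x|\le C|\kappa|$.

\begin{lemma}\label{L:crude}
We have $\big|\log|G|\big|\le C|\kappa|^2$ on $\mathbb R\times[0,T]$.
\end{lemma}
\begin{proof}
The same two bounds give $|\ell_t|\le C|\kappa|^2$. Also $\ell(y,0)=\log\sqrt N$ and $|\partial_x\log|G||\le C|\kappa|$.
\end{proof}

Thus $G$ is bounded in $x$ for each $\kappa$. The next lemma shows that this forces $G$ to lie close to the kernel of $\mathcal S$. Put
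\[
\varepsilon=\varepsilon(\kappa)=\frac1{|\kappa|}+\sup_{0\le t\le T}\int_0^{2/|\kappa|}\frac{\omega_{u(t)}(r)^2+\omega_{\tilde u(t)}(r)^2}{r^2}\,dr.
\]
By Theorem \ref{T:apriori}, $\varepsilon\to0$ as $|\kappa|\to\infty$.

\begin{lemma}\label{L:centre}
If $|\arg\kappa|\le\pi/3$ and $|\kappa|$ is large, then for all $y$ and $t$,
\[
|\kappa|\int_{y-2}^{y+2}|\mathcal S\hat G|^2dx\le C\varepsilon,\qquad
\max_{|x-y|\le2}|G|^2\le3\min_{|x-y|\le2}|G|^2.
\]
\end{lemma}
\begin{proof}
Fix $t$. Let $\mathcal S_1(x)$ be the average of $\mathcal S$ over $[x,x+1/|\kappa|]$, and let
\[
g=\|\mathcal S-\mathcal S_1\|+|\kappa|^{-1}\|\partial_x\mathcal S_1\|+|\kappa|^{-2}.
\]
By (\ref{E:besov}), $|\kappa|\int_Ig^2\le C\varepsilon$ on every unit interval $I$.

Consider $\Phi=\langle G,\mathcal S_1^3G\rangle$. We have $|\mathcal S_1G|\le|\mathcal SG|+g|G|$ and $|\Phi|\le2|\mathcal S_1G|^2$. Each of the three terms of $\langle G,(\partial_x\mathcal S_1^3)G\rangle$ contains a factor $\mathcal S_1G$. So (\ref{E:Gx}), (\ref{E:ST}) and $2\re\kappa\ge|\kappa|$ give
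\begin{align*}
\Phi_x&\ge2\re\kappa\,|\mathcal S^2G|^2-C|\kappa|g|G|\big(|\mathcal SG|+g|G|\big)\\
&\ge\tfrac12|\kappa||\mathcal SG|^2-C|\kappa|g^2|G|^2.
\end{align*}
Multiply by $e^{-2|x-y_0|}$ and integrate by parts, which Lemma \ref{L:crude} permits. For large $|\kappa|$ and any $y_0$ we obtain
\begin{equation}\label{E:weighted}
\int e^{-2|x-y_0|}|\mathcal SG|^2dx\le C\int e^{-2|x-y_0|}g^2|G|^2dx.
\end{equation}

Choose $y_0$ to maximize $e^{-|x-y|}|G(x)|^2$. Then $|G(x)|^2\le e^{|x-y_0|}|G(y_0)|^2$ for all $x$, and (\ref{E:weighted}) gives
\[
|\kappa|\int_{y_0-3}^{y_0+3}|\mathcal SG|^2dx\le C\varepsilon|G(y_0)|^2.
\]
By (\ref{E:ST}) and (\ref{E:Gx}), $\big|\partial_x|G|^2\big|\le2|\kappa||\mathcal SG|^2+C|\kappa|^{-1}|G|^2$. Hence $|G(x)|^2/|G(y_0)|^2\in[\frac12,\frac32]$ for $|x-y_0|\le3$, once $\varepsilon$ is small.

If $|y_0-y|>1$, moving $y_0$ one unit towards $y$ would multiply the maximized function by at least $e/2>1$. So $|y_0-y|\le1$, and both claims follow.
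\end{proof}

\begin{lemma}\label{L:type}
In the sector $|\arg\kappa|\le\pi/3$ we have $\log|G|\le o(|\kappa|)$ as $\kappa\to\infty$.
\end{lemma}
\begin{proof}
By (\ref{E:ST}) and Lemma \ref{L:centre}, the first term of (\ref{E:ell}) is $O(\varepsilon|\kappa|)$.

Let $M=\hat G^*\hat G$, and let $\mu\in\mathbb C^{N-1}$ be its lower left block. Then $\tr WM=w^*\mu-\mu^*w$. By (\ref{E:w}),
\[
\int\vartheta_y\mu^*w=\int(\vartheta_y\gamma)^*u_x,\qquad\gamma=(1-uu^*)\mu.
\]
The vector $\gamma$ is the lower left block of
\[
[M,S^2]=(\mathcal T\hat G)^*\hat G-\hat G^*\mathcal T\hat G,
\]
so $|\gamma|\le2|\mathcal S\hat G|$. Thus $\|\vartheta_y\gamma\|_2^2\le C\varepsilon/|\kappa|$, and the shifts $|h|>1/|\kappa|$ contribute at most $C\varepsilon$ to $[\vartheta_y\gamma]^2$.

For $|h|\le1/|\kappa|$ we use $|\Delta_h\gamma|\le C(|\Delta_hu|+|\Delta_h\hat G|)$. By (\ref{E:Gx}) and Lemma \ref{L:centre}, $\int_{y-2}^{y+2}|\hat G_x|^2\le C\varepsilon|\kappa|$. Hence
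\[
\|\Delta_h(\vartheta_y\gamma)\|_2^2\le C\omega_u(|h|)^2+Ch^2\varepsilon|\kappa|,
\]
and these shifts also contribute at most $C\varepsilon$. Therefore $\|\vartheta_y\gamma\|_{H^{1/2}}\le C\varepsilon^{1/2}$, and $|\int\vartheta_y\tr WM|\le C\varepsilon^{1/2}$.

The term with $\tilde W$ is treated in the same way, using
\[
[\tilde S^2,\hat G\hat G^*]=(\mathcal T\hat G)\hat G^*-\hat G(\mathcal T\hat G)^*.
\]
So $|\ell_t|\le C\varepsilon^{1/2}|\kappa|$. Finally, $\log|G(y,t)|\le\ell(y,t)+C$ by Lemma \ref{L:centre}.
\end{proof}

\begin{theorem}\label{T:unique}
Two weak solutions with the same initial value coincide.
\end{theorem}
\begin{proof}
Fix $(x,t)$. The function $F(\kappa)=\frac\kappa{\kappa+1}G$ is holomorphic for $\re\kappa>-1$. By (\ref{E:Q}), $\mathcal G^*Q\mathcal G=Q$ for large $z>0$. For imaginary $\kappa$ this says that $G$ preserves the form $\diag(1,zZ^{-1})$, which tends to the identity. So $F$ is bounded on the imaginary axis.

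Let $\delta>0$. By Lemma \ref{L:type}, $e^{-\delta\kappa}F$ is bounded for $|\arg\kappa|\le\pi/3$. The two remaining sectors of the right half-plane have opening $\pi/6<\pi/2$, and $F$ has order at most $2$ there by Lemma \ref{L:crude}. By the Phragm\'en-Lindel\"of theorem, $e^{-\delta\kappa}F$ is bounded in these sectors too. It is then bounded in the half-plane by its supremum on the imaginary axis, which does not depend on $\delta$. Hence $F$ is bounded for $\re\kappa\ge0$.

So the entire blocks of $\mathcal G$ are $O(1)$ on the diagonal, $O(|z|^{-1/2})$ above it and $O(|z|^{1/2})$ below it. By Liouville's theorem,
\[
\mathcal G=\begin{pmatrix}g&0\\h&H\end{pmatrix}
\]
with $g,h,H$ independent of $z$. For all large $z>0$, the identity $\mathcal G^*Q\mathcal G=Q$ gives $|g|^2+h^*Z^{-1}h=1$ and $H^*Z^{-1}H=Z^{-1}$. Thus $|g|=1$, $h=0$, and $H$ is unitary and commutes with $R$.

Now $\mathcal G_x=\tilde U\mathcal G-\mathcal GU$ gives $g_x=0$, $H_x=0$ and $g\tilde u=Hu$. In particular $\tilde\rho=\rho$ and $\tilde u\tilde u^*H=Huu^*$. The diagonal blocks of $\mathcal G_t=\tilde V\mathcal G-\mathcal GV$ then give $g_t=0$ and $H_t=0$. So $\mathcal G=1$ and $\tilde u=u$.
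\end{proof}

\section{The Cauchy problem}\label{S:cauchy}
We first construct smooth solutions. Write $\mathcal H^\infty=\bigcap_s\mathcal H^s$ and $B=(1+uu^*)^{-1}=1-\frac12uu^*$.

A \emph{monomial} of degree $m$ and order $d=j_1+\dots+j_m$ is an expression $c(u)(\partial_x^{j_1}u,\dots,\partial_x^{j_m}u)$, where all $j_i\ge1$ and $c$ is real multilinear with coefficients polynomial in $u,\bar u$. Call it \emph{$k$-subordinate} if $m\ge2$, $d\le2k$ and $(m,d)\ne(2,2k)$. No monomial is $1$-subordinate.

Under the integral sign, integration by parts reduces a $k$-subordinate monomial to ones with all $j_i\le k$, and with at most one $j_i$ equal to $k$. Put the two highest factors in $L^2$ and the others in $L^\infty$, and interpolate between $\|u_x\|_2$ and $\|u_x\|_{H^{k-1}}$. The total power of the latter norm is $(d-1-m/2)/(k-1)<2$. So a sum $r$ of $k$-subordinate monomials satisfies
\begin{equation}\label{E:GN}
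\Big|\int r\Big|\le\delta\|\partial_x^ku\|_2^2+C_\delta(\|u_x\|_2)\qquad\text{for every }\delta>0,
\end{equation}
with $C_\delta(\cdot)$ increasing.

\begin{lemma}\label{L:Ik}
For each integer $k\ge1$ there are a sum $r_k$ of $k$-subordinate monomials and a real phase-invariant polynomial $f_k$ such that $I_k(u)=\int(|B^k\partial_x^ku|^2+r_k)$ satisfies, on $\mathcal H^\infty$,
\begin{equation}\label{E:dI}
dI_k(u)X(u)=-\int df_k(u)X(u),\qquad|dI_k(u)X(u)|\le C_k\|u_x\|_2^2.
\end{equation}
\end{lemma}
\begin{proof}
The equation $\eta_x=\kappa(u-\eta\,u^*\eta)-\kappa^{-1}Ru$ has a formal solution $\eta=u+\sum_{j\ge1}\eta_j\kappa^{-j}$. With $\eta_0=u$, it is given by
\[
\eta_{j+1}=-B\Big(\partial_x\eta_j+\sum_{i=1}^j\eta_iu^*\eta_{j+1-i}+\delta_{j1}Ru\Big).
\]
So $\eta_j$ is a sum of monomials of orders $j,j-2,\dots$. Its part of order $j$ does not involve $R$, and equals $(-B)^j\partial_x^ju$ plus monomials of degree at least $2$.

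Let $\partial_t$ denote differentiation along $X$, and take $z=-\kappa^2$. Put
\[
\xi=\binom1{\kappa\eta},\qquad\alpha_1=\kappa u^*\eta,\qquad\alpha_2=i(\rho+\kappa^2+\kappa w^*\eta).
\]
Then $(\partial_x-U+\alpha_1)\xi=0$, and $(\partial_t-V+\alpha_2)\xi=(0,\sigma)^T$ for some formal series $\sigma$. By the computation in Lemma \ref{L:lax}, the commutator of these two operators is $\partial_x\alpha_2-\partial_t\alpha_1$. Hence
\[
\partial_t\alpha_1-\partial_x\alpha_2=u^*\sigma,\qquad\sigma_x=-\kappa(u^*\eta+\eta u^*)\sigma.
\]
As $1+uu^*$ is invertible, $\sigma$ can have no leading coefficient. So $\sigma=0$, and
\begin{equation}\label{E:local}
\partial_t\re u^*\eta_{2k}=-\partial_x\im w^*\eta_{2k}.
\end{equation}

To find the part of order $2k$ we may take $R=0$. Then
\[
\partial_x(|\eta|^2-1)=-2\kappa\re(u^*\eta)(|\eta|^2-1),
\]
so $|\eta|^2=1$ as a formal series in real $\kappa$. Modulo $x$-derivatives and monomials of degree at least $3$,
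\[
2\re u^*\eta_{2k}=-\sum_{i=1}^{2k-1}\eta_i^*\eta_{2k-i}\equiv-\sum_{i=1}^{2k-1}(-1)^{k-i}|B^k\partial_x^ku|^2=(-1)^k|B^k\partial_x^ku|^2.
\]
For general $R$, the terms of orders $2,\dots,2k-2$ are $k$-subordinate, after one integration by parts if their degree is $1$. Thus, modulo $x$-derivatives,
\[
2(-1)^k\re u^*\eta_{2k}\equiv|B^k\partial_x^ku|^2+r_k+f_k(u),
\]
where $f_k$ is the part of order $0$. It is phase invariant by the recursion.

Integrating (\ref{E:local}) gives the identity in (\ref{E:dI}). All boundary terms contain a derivative of $u$ and vanish. By phase invariance, the right side of that identity equals $\int df_k(u)(iw_x)=-\int d^2f_k(u)(u_x,iw)$, which gives the bound.
\end{proof}

\begin{lemma}\label{L:smooth}
For $u_0\in\mathcal H^\infty$ and $T>0$, (\ref{E:main}) has a solution with $u(0)=u_0$ and $p\in C^\infty([0,T];H^k)$ for all $k$. It satisfies
\begin{equation}\label{E:cons}
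I_k(u(t))+m_{f_k}(t)=I_k(u_0).
\end{equation}
\end{lemma}
\begin{proof}
Extend $X$ off the sphere by setting $w=|u|^2u_x-uu^*u_x$. Then $u^*w=0$ and $u_x^*w$ is real, so $\re u^*X(u)=0$. For $0<\nu\le1$ consider
\[
u_t=X(u)-\nu(\partial_x^4u+gu),\qquad g=4\re u_x^*u_{xxx}+3|u_{xx}|^2.
\]
This has the form $p_t+\nu\partial_x^4p=\mathcal F(t,p)$, with $\mathcal F$ locally Lipschitz from $H^\sigma$ to $H^{\sigma-3}$ for $\sigma\ge4$. The operator $e^{-\nu t\partial_x^4}$ maps $H^{\sigma-3}$ to $H^\sigma$ with norm at most $C(1+(\nu t)^{-3/4})$. The contraction principle gives a solution, which continues as long as $\|p\|_{H^4}$ is bounded. It is smooth by bootstrapping in Duhamel's formula. The function $h=|u|^2-1$ solves $h_t+\nu\partial_x^4h=-2\nu gh$ with $h(0)=0$, so $h=0$.

Integration by parts shows that
\[
dI_k(u)(\partial_x^4u+gu)=2\|B^k\partial_x^{k+2}u\|_2^2+\int r,
\]
where $r$ is a sum of $(k+2)$-subordinate monomials. Since $B\ge1/2$, (\ref{E:GN}) and (\ref{E:dI}) give
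\[
\frac d{dt}I_k\le C_k\|u_x\|_2^2+\nu\,\Theta_k(\|u_x\|_2)
\]
with increasing functions $\Theta_k$ independent of $\nu$.

Now $I_1=\|Bu_x\|_2^2\simeq\|u_x\|_2^2$. For small $\nu$, a continuity argument bounds it on $[0,T]$, independently of $\nu$. Then every $I_k$ is bounded above, and (\ref{E:GN}) bounds every $\|\partial_x^ku\|_2$. The equation for $p$ and Gronwall's inequality bound $\|p\|_2$. So the solutions exist on $[0,T]$, with uniform bounds in every $H^k$. A subsequence converges locally, with all $x$-derivatives, to the required solution as $\nu\to0$. Integrating (\ref{E:dI}) in time gives (\ref{E:cons}).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:cauchy}
Let $N\ge3$, let $R$ and $\mathbf A$ be commuting Hermitian matrices, and let $\Omega=\mathbb T$, or $\Omega=\mathbb R$ with arbitrary unit vectors $u_\pm$. Let $s\in[\frac12,1)\cup\{1,2,3,\dots\}$.
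\begin{itemize}
\item[(i)] For every $u_0\in\mathcal H^s$, the GMV equation (\ref{E:GMV}) has a global solution with $u(0)=u_0$ and $e^{it\mathbf A}u-\varphi\in C(\mathbb R;H^s(\Omega))$.
\item[(ii)] On any bounded time interval containing $0$, it is the only distributional solution with this initial value and with $e^{it\mathbf A}u-\varphi\in L^\infty_tH^{1/2}(\Omega)$.
\item[(iii)] For each $T$, the map $u_0\mapsto e^{it\mathbf A}u-\varphi$ is continuous from $\mathcal H^s$ to $C([-T,T];H^s(\Omega))$.
\end{itemize}
\end{theorem}
\begin{proof}
We may take $\mathbf A=0$ and $0\le t\le T$. Part (ii) is Theorem \ref{T:unique}.

The set $\mathcal H^\infty$ is dense in $\mathcal H^s$. To see this, mollify $u_0-\varphi_0$, add $\varphi_0$ and divide by the modulus. The modulus tends to $1$ uniformly because $H^{1/2}\subset VMO$ \cite{BN95}.

Take $u_0^j\in\mathcal H^\infty$ tending to $u_0$ in $\mathcal H^s$, and let $u^j$ be the solutions of Lemma \ref{L:smooth}. By Theorem \ref{T:apriori}, a subsequence of $p^j$ converges in $C([0,T];H^{1/2})$. In (\ref{E:w}), $u^j_x$ then converges strongly in $H^{-1/2}$, and $(1-u^ju^{j*})g$ converges weakly in $H^{1/2}$. So the limit is a weak solution.

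For $s<1$, Theorem \ref{T:apriori} shows that $p\in C([0,T];H^s)$. It also shows that the solutions belonging to a convergent sequence of data form a precompact set. Every limit point is a weak solution, and Theorem \ref{T:unique} identifies it. This proves (i) and (iii) for $s<1$.

Let $s=k$ be an integer. Suppose a sequence $p_j=u_j-\varphi$ is bounded in $H^k$ and converges in $H^{1/2}$. It converges in $H^\sigma$ for all $\sigma<k$, so the integrals of $r_k$ converge, and $B(u_j)^k\partial_x^ku_j$ converges weakly in $L^2$. Hence $I_k$ is lower semicontinuous along the sequence. Moreover, if $I_k(u_j)$ tends to the value of $I_k$ at the limit, then the convergence is strong in $H^k$.

By (\ref{E:cons}), Lemma \ref{L:m} and (\ref{E:GN}), the $p^j(t)$ are bounded in $H^1$, and then in $H^k$. Letting $j\to\infty$ gives $p(t)\in H^k$ and
\[
I_k(u(t))+m_{f_k}(t)\le I_k(u_0).
\]
Apply the same argument backwards from time $t$, with background $\varphi(t)$. By uniqueness it concerns the same solution, and it gives the opposite inequality. So (\ref{E:cons}) holds for all data in $\mathcal H^k$.

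Finally, let $u_0^j\to u_0$ in $\mathcal H^k$ and $t_j\to t$. By the case $s=1/2$, Lemma \ref{L:m} and (\ref{E:cons}), we have $I_k(u^j(t_j))\to I_k(u(t))$. Hence $p^j(t_j)\to p(t)$ in $H^k$. This proves continuity in time as well as (iii).
\end{proof}

\begin{corollary}\label{C:schwartz}
Let $\Omega=\mathbb R$. If $u_0-\varphi_0$ is a Schwartz function, then the solution is smooth, and $e^{it\mathbf A}u-\varphi$ is a Schwartz function of $x$ for every $t$.
\end{corollary}
\begin{proof}
Take $\mathbf A=0$. By Theorem \ref{T:cauchy}, $p$ is bounded in every $H^k$ on $[0,T]$. For $|x|>1$, (\ref{E:c}) and $u^*w=0$ give
\[
\partial_t|p|^2=2\partial_x\im p^*w+O(|p|^2),\qquad|w|\le|p_x|.
\]
Suppose $\langle x\rangle^ap\in L^\infty_tL^2$ for some $a\ge0$. By interpolation, $\langle x\rangle^{a-1/2}p_x\in L^\infty_tL^2$. Test the identity with bounded truncations of $\langle x\rangle^{2a+1/2}$, cut off near $|x|\le1$. Gronwall's inequality gives $\langle x\rangle^{a+1/4}p\in L^\infty_tL^2$. Induction and interpolation finish the proof.
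\end{proof}

\begin{remark}\label{R:family}
In the two cases treated in \cite[Corollaries 6.1, 6.2]{W12}, $e^{-it\mathbf A}\varphi$ is the constant vector $(1,0)^T$ or $(0,1)^T$. So Corollary \ref{C:schwartz} contains those existence statements, without genericity. The parameter $\alpha_1$ that indexes the family of solutions there adds a scalar matrix to the generator $\hat J_2$. It cancels in the conjugation by $e^{t\hat J_2}$ that evolves the scattering data. Thus the family consists of one solution, in agreement with Theorem \ref{T:unique}.
\end{remark}

The last theorem shows that the exponent in Theorem \ref{T:cauchy} is optimal on the circle.

\begin{theorem}\label{T:sharp}
Let $\Omega=\mathbb T$, $s<1/2$ and $t_0\ne0$. For all $N,R,\mathbf A$ as above there are real analytic data $u_0^j\to u_0$ in $H^s$, with $u_0$ real analytic, such that $u^j(t_0)\to-u(t_0)$ uniformly.
\end{theorem}
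\begin{proof}
Take $\mathbf A=0$, and let $e_1,e_2$ be orthonormal eigenvectors of $R$. For $\alpha^2+\beta^2=1$, put
\[
u=\alpha e^{i(x-\nu_1t)}e_1+\beta e^{i(jx-\nu_2t)}e_2.
\]
Then $\rho$ is constant and $u^*u_x=ia$, with $a=\alpha^2+j\beta^2$. Substitution shows that $u$ solves (\ref{E:main}) if
\[
\nu_1=a-1+2\rho,\qquad\nu_2=j(a-j)+2\rho.
\]
Let $u$ be the solution with $\beta=0$, and let $u^j$ be the one with $\beta^2=\pi/(j|t_0|)$, for large integers $j$ and $\alpha>0$. Then $\|u^j_0-u_0\|_{H^s}=O(j^{s-1/2}+j^{-1})\to0$. On the other hand, $\nu_1\to\pi/|t_0|+2\rho(e_1)$, so $u^j(t_0)\to-u(t_0)$.
\end{proof}

\end{document}
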